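# Mosaic-GP: exact non-stationary Gaussian process emulation in almost linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact Gaussian process (GP) regression is too costly for massive datasets, and its scalable approximations can lose accuracy on non-stationary surfaces as the dimension $d$ grows. We show that, in computer experiments, this bottleneck can be removed by the choice of design. A *mosaic design* writes a few random inputs in binary and takes all of their $t$-segment crossovers. It does not depend on the kernel. For fixed $t$ and noise level, and inputs stored to $O(\log n)$ bits, we prove two results. First, for every GP prior, a mosaic with $n\cdot\mathrm{poly}(d,\log n)$ runs matches the posterior variance of an $n$-run random or Latin hypercube design, simultaneously for all linear functionals. Second, the exact posterior on a mosaic can be computed to high precision in $n^{1+7/t}\,\mathrm{poly}(d,\log n)$ operations. This holds for sums of non-stationary Matérn or squared-exponential kernels whose amplitude and length-scale fields are arbitrary functions. Both results rest on a new one-sided matrix Chernoff inequality for crossovers.

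## 1 Introduction

Gaussian processes are the standard tool for emulating expensive simulators. Conditioning on $n$ runs requires solving a dense $n\times n$ linear system, and even writing this system down takes quadratic time. The usual remedy is to approximate the model, using inducing points, nearest neighbors or local experts.

Li and Mak [1] showed experimentally that these approximations deteriorate when the response is non-stationary and the dimension is moderate. Their ProSpar-GP combines local sparse experts and performs better. They prove that it defines a valid stochastic process, but give no bound on its accuracy. The question behind their work is whether a non-stationary GP can be fitted at nearly linear cost, with guaranteed accuracy and without exponential dependence on $d$.

In a computer experiment the inputs are chosen by the analyst. The benchmarks in [1], for example, come from Latin hypercubes. Such designs predict well, but have no known algebraic structure that speeds up inference. Grids and lattices have this structure, but only for matching kernels, and they can predict much less well.

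We construct one design with both properties. Fix any $\delta>0$ and any positive noise level, and let $d=n^{o(1)}$. The design has $n^{1+o(1)}$ runs, and:

- for **every** GP prior it is, with high probability, as informative as an $n$-run Latin hypercube, up to a factor $1+\varepsilon$ in variance (Theorem 2);
- for a broad class of non-stationary kernels, the **exact** kriging equations can be solved on it in time $n^{1+\delta}$ (Theorem 1).

No assumption is made on eigenvalue decay, intrinsic dimension or screening, and the length-scale field may be discontinuous. To our knowledge, no design was previously known to have both properties, even when the second is required only for the stationary squared-exponential kernel.

Section 2 gives the setting and earlier work. Section 3 defines the design and the algorithm. Section 4 states the main theorems, and Section 5 discusses their limits. All proofs are in the Supplementary Material.

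## 2 Background & Motivation

### 2.1 Gaussian process modeling

Inputs lie in $[0,1)^d$ and are stored with $b$ bits per coordinate. Writing the coordinates one after another, most significant bit first, identifies the input space with
$$\mathcal X=\{0,1\}^D,\qquad D=db.$$
Let $f\sim\mathrm{GP}(0,k)$, scaled so that $k(x,x)\le1$. A design is a list $x_1,\dots,x_N$ in $\mathcal X$, with repetitions allowed. We observe $y_i=f(x_i)+\epsilon_i$, with independent $\mathcal N(0,\gamma^2)$ errors and $0<\gamma\le1$. With $K=[k(x_i,x_j)]$ and $k_x=[k(x_i,x)]$, the posterior mean and variance at $x$ are
$$k_x^T(K+\gamma^2I)^{-1}y,\qquad k(x,x)-k_x^T(K+\gamma^2I)^{-1}k_x. \tag{1}$$

We write $\preceq$ for the positive semidefinite (PSD) order, and $A\approx_\theta B$ for $(1-\theta)B\preceq A\preceq(1+\theta)B$. Running times count exact real operations, including elementary functions.

### 2.2 Non-stationary kernels

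The ProSpar-GP covariance adds up experts that have their own length-scales and input-dependent weights. We keep this form, but let each expert be a full-rank non-stationary kernel of Paciorek and Schervish [2]:
$$k(x,x')=\sum_{j=1}^J\sigma_j(x)\sigma_j(x')\left(\frac{2\ell_j(x)\ell_j(x')}{\ell_j(x)^2+\ell_j(x')^2}\right)^{d/2}\psi_j\!\left(\frac{2\sum_{i=1}^d\omega_{ji}(x_i-x_i')^2}{\ell_j(x)^2+\ell_j(x')^2}\right). \tag{2}$$
Here $x_i$ is the $i$th real coordinate and $\omega_{ji}\ge0$. Each $\psi_j$ is a squared-exponential, Matérn or rational quadratic correlation of fixed shape, written as a function of squared distance. The fields $\sigma_j$ and $\ell_j$ are *arbitrary* functions that can be evaluated, subject to $\sum_j\sigma_j(x)^2\le1$ and $1\le\ell_j\le\Lambda$. Our bounds depend on $\Lambda$ only through $\log\Lambda$.

### 2.3 Recent developments for scalable GPs

For general designs, sparse Cholesky methods have near-linear guarantees for certain kernels, with logarithmic factors whose exponent grows with $d$ [3]. The cost of Nyström preconditioning grows with the effective dimension, which can be of order $n$ [4, 5]. The subquadratic high-dimensional kernel products of [6, 7] need sparsity or sign assumptions, and their cost is polynomial in the inverse accuracy.

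The closest work chooses the design. Plumlee [8] obtains fast exact kriging on sparse grids for separable kernels. Højlund et al. [9] obtain fast products for additive kernels on incomplete grids. Lattices and digital nets give $O(n\log n)$ inference for kernels invariant under the corresponding shifts [10].

This speed can have a statistical price: a single lattice loses half of the optimal convergence exponent for functions of mixed smoothness [11]. Subsampling restores the rate, but the fast transform then runs on a parent lattice of roughly quadratic size [12]. Multiple lattices are nearly linear in size, but are built for prescribed trigonometric frequencies [13]. None of these results compares its design with random sampling for an arbitrary prior, or gives fast inference for (2).

### 2.4 Illustrating example

Suppose $f$ takes independent values on the $2^r$ cells determined by an unknown window of $r$ consecutive bits. A random design visits every cell after $O(r2^r)$ runs.

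Now cross $m$ random left halves of a string with $m$ random right halves. This grid has $m^2$ runs and Kronecker structure. If the window lies in one half, however, it visits at most $m$ cells. Take instead the union of such grids over all $D+1$ positions of the cut. One cut bisects the window, so $m=O(r2^{r/2})$ suffices, and the number of runs is again close to $2^r$.

Two difficulties remain. A general prior has components that need different cuts, and these can cancel each other on the design. Also, a union of grids has no Kronecker structure.

## 3 The Mosaic-GP

### 3.1 Design specification

Fix an integer $t\ge1$ and a power of two $m\ge2$. Draw independent uniform *parents* $z^s_a\in\{0,1\}^D$, for $s\in[t]$ and $a\in[m]$. A *cut* is an integer sequence $c$ with
$$0=c_0\le c_1\le\dots\le c_t=D.$$
For $\mathbf a\in[m]^t$, let $x(c,\mathbf a)$ be the string whose bits in positions $(c_{s-1},c_s]$ are copied from $z^s_{a_s}$, for each $s$.

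The **mosaic design** $\mathcal M$ lists $x(c,\mathbf a)$ for all $c$ and $\mathbf a$, with multiplicity. The points with a given cut form a *block*. Every point is uniform on $\mathcal X$, and
$$N=|\mathcal M|=\binom{D+t-1}{t-1}m^t\le(D+1)^{t-1}m^t.$$
The Mosaic-GP is the unmodified posterior (1) on this design.

A single block is a product-form sample in the sense of [14]. Using nested partial strings across all cut positions is an idea from tensor-train cross approximation [15]. The telescoping over cuts in our analysis also resembles error reduction for weighted pseudorandom generators [16].

### 3.2 Inference and prediction

A matrix $\kappa$ indexed by $\{0,1\}^p\times\{0,1\}^p$ has **width** at most $W$ if
$$\kappa(x,x')=A_1(s_1)A_2(s_2)\cdots A_{2p}(s_{2p}).$$
Here $s_1,\dots,s_{2p}$ is a fixed interleaving of the bits of $x$ and $x'$ that preserves the order within each string. The matrices $A_l(0),A_l(1)$ have dimensions at most $W$; the first are rows and the last are columns. This is the quantized tensor-train format [17], with an arbitrary interleaving allowed.

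Call a matrix **$(T,W)$-structured** if it is given as
$$\sum_{\tau=1}^Tu_\tau(x)\,\kappa_\tau(x,x')\,v_\tau(x'),$$
where each $\kappa_\tau$ has width at most $W$ and $u_\tau,v_\tau$ are arbitrary.

**Proposition 1.**

(a) *A $2^p\times2^p$ matrix of width $W$ can be applied to a vector in $O(p2^pW^3)$ operations.*

(b) *Let $\kappa$ have width $W$ on $\mathcal X\times\mathcal X$. Restrict its rows to one mosaic block and its columns to another, and index each block by $t\log_2m$ bits. The result has width at most $Wm^2$, and its representation takes $O((D+t\log m)W^3m^6)$ operations to find.*

**Proposition 2.** *For $0<\eta<1/2$, the kernel (2) is uniformly within $\eta$ of a $(T,W)$-structured function. The numbers $T$ and $W$, the construction time, and the time to evaluate $u_\tau,v_\tau$ from the fields are polynomial in $d,b,J,\log\Lambda$ and $\log(1/\eta)$.*

These propositions give fast products with $K$. That alone does not give a fast solver, because $K+\gamma^2I$ can have condition number of order $N/\gamma^2$.

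We therefore draw several smaller mosaics inside the design and treat each as a GP expert. The average of their posterior covariances serves as a preconditioner, and each expert is handled recursively. The experts affect only the speed of the computation, and the answer remains the exact posterior. Recursive preconditioning follows [5, 18], and averages of subsampled inverses appear in [19]. The new point is that the subsamples can be mosaics, so that products stay fast at every level.

A **$(g,p,T,W)$-system** is a PSD matrix indexed by $[g]\times\{0,1\}^p$, with diagonal entries at most 1, whose $g^2$ blocks are $(T,W)$-structured.

**Proposition 3.** *Fix $\delta>0$. Let $G$ be a $(g,p,T,W)$-system and let $\gamma,\theta,\beta\in(0,1]$. A randomized algorithm constructs a symmetric operator $Y$ such that $Y\approx_\theta(G+\gamma^2I)^{-1}$ with probability at least $1-\beta$. Constructing $Y$, or applying it to a vector, takes*
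$$\gamma^{-1}\,TW^3\,2^{(1+\delta)p}\cdot\mathrm{poly}_\delta\!\big(g,p,\log\tfrac{2}{\gamma\theta\beta}\big)$$
*operations.*

## 4 Properties of the Mosaic-GP

Below, $\widetilde O$ hides a polynomial in $d$, $b$, $J$ and the logarithms of the other parameters. This polynomial depends only on $t$ and the correlation families.

### 4.1 Computational complexity

**Theorem 1 (exact inference).** *Let $K$ be the matrix of a kernel (2) on a mosaic with $t$ segments and $N$ runs, and let $\theta,\beta\in(0,1)$. A randomized algorithm constructs an operator $Y$ such that, with probability at least $1-\beta$,*
$$Y\approx_\theta(K+\gamma^2I)^{-1}.$$
*Constructing $Y$, or applying it to a vector, takes $\widetilde O(\gamma^{-1}N^{1+7/t})$ operations. In particular, the cost is polylogarithmic in $1/\theta$.*

Since $k_x^T(K+\gamma^2I)^{-1}k_x\le1$, substituting $Y$ in (1) changes the mean by at most $\theta\|y\|/\gamma$ and the variance by at most $\theta$, at every $x$. After one solve, the mean at a new point costs $N$ kernel evaluations. By Propositions 1 and 2, the means on an entire test mosaic of the same size cost $\widetilde O(N^{1+6/t})$. Each variance costs one solve.

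In the log-likelihood, the quadratic term is obtained to relative error $\theta$. The log-determinant can be estimated with root mean square error $O(\sqrt N/\gamma)$ from polylogarithmically many solves, as shown after the proof of Theorem 1.

### 4.2 Statistical efficiency

Call a random design *uniform* if each of its points is marginally uniform on $\mathcal X$. Independent samples, Latin hypercubes, scrambled nets and randomly shifted lattices are all uniform after truncation to $b$ bits. Write $\mathrm{Var}(F\mid\mathcal D)$ for the posterior variance of $F$ under the design $\mathcal D$.

**Theorem 2 (universal efficiency).** *Let $k$ be any PSD kernel with $k(x,x)\le1$, and let $\mathcal D$ be any uniform design with $n$ runs. Let $\rho\ge1$ satisfy $\mathbb E\,\mathrm{Var}(f(x)\mid\mathcal D)\le\rho\gamma^2$ for all $x$; the choice $\rho=\gamma^{-2}$ always works. Let $\varepsilon,\beta\in(0,1)$, and suppose that*
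$$m\ge24D^2\,\log\!\big(2^D(Dm)^t/\beta\big)\,(2n\rho/\varepsilon)^{1/t}. \tag{3}$$
*Then, with probability at least $1-\beta$ over the mosaic,*
$$\mathrm{Var}(F\mid\mathcal M)\le(1+\varepsilon)\,\mathbb E\,\mathrm{Var}(F\mid\mathcal D)\quad\text{for every linear functional }F\text{ of }f.$$
*The smallest admissible $m$ gives*
$$N=O_t\!\left(\frac{n\rho}{\varepsilon}\,D^{3t}\Big(D+\log\frac{n\rho}{\varepsilon\beta}\Big)^t\right).$$

The conclusion covers prediction at every point, integrals, contrasts and the integrated mean squared error. The dependence on $\beta$ is logarithmic. A union bound therefore makes one mosaic valid for a large finite family of kernels at once, such as all floating-point values of a few hyperparameters.

Combining the two theorems gives the result announced in the introduction.

**Corollary.** *Fix $\delta,\varepsilon,\gamma$ and an integer $t>7/\delta$. Suppose that $d,b,J,\log\Lambda,\log(1/\theta)$ and $\log(1/\beta)$ are at most $n^{o(1)}$. There is a random design with $n^{1+o(1)}$ runs, chosen without reference to the kernel, that satisfies the conclusion of Theorem 2 for each GP prior. For each kernel (2), its kriging equations can be solved to accuracy $\theta$ in $O(n^{1+\delta})$ operations.*

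### 4.3 The mosaic inequality

Both theorems rest on the following inequality. It shows that crossovers of $tm$ random strings give a spectral lower bound comparable to that from $m^t$ independent strings.

**Theorem 3.** *Let $Q$ be any map from $\{0,1\}^D$ to the $q\times q$ matrices with $0\preceq Q(x)\preceq I$, and let $\mathbb EQ$ be its uniform average. Put $L=\log(q(Dm)^t/\beta)$. With probability at least $1-\beta$,*
$$\mathbb EQ\ \preceq\ \Big(\frac{16D}{m}\Big)^t\sum_{x\in\mathcal M}Q(x)+\Big(\frac{24D^2L}{m}\Big)^tI. \tag{4}$$

The inequality has to be one-sided. In the example of Section 2.4, the blocks whose cut misses the window put all their weight on at most $m$ cells. For prediction this surplus is harmless. In the solver, averaging over experts corrects for it.

## 5 Conclusion

For designed experiments, exact non-stationary GP regression can be made almost linear in time and polynomial in dimension. The price in simulator runs, relative to a Latin hypercube, is a factor polynomial in the input length and $\log n$.

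The results have four limits:

1. They require control of the design.
2. The polynomial factors are large, so the bounds are asymptotic. We report no experiments or floating-point analysis.
3. The cost is polynomial in $1/\gamma$, so interpolation without a nugget is not covered.
4. The log-determinant is only estimated stochastically.

The main open problem is whether the overhead in runs can be reduced to a constant.

## Supplementary Material

We use four standard facts.

**(F1) Rademacher series [20].** For fixed symmetric $q\times q$ matrices $X_a$ and independent random signs $\xi_a$,
$$\Pr\Big\{\lambda_{\max}\Big(\sum\xi_aX_a\Big)\ge u\Big\}\le q\exp\Big(-\frac{u^2}{2\|\sum X_a^2\|}\Big).$$

**(F2) Matrix Chernoff bound [20].** Let $X_r$ be independent $q\times q$ matrices with $0\preceq X_r\preceq BI$, and put $\mu=\lambda_{\min}(\sum\mathbb EX_r)$. For $0<u<1$,
$$\Pr\Big\{\lambda_{\min}\Big(\sum X_r\Big)\le(1-u)\mu\Big\}\le qe^{-u^2\mu/(2B)}.$$

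**(F3) Chebyshev iteration [18].** Suppose $A\succ0$ and $aA^{-1}\preceq P\preceq a'A^{-1}$, with $a,a'>0$ known. Then $O(\sqrt{a'/a}\,\log(2/\theta))$ products with $A$ and $P$ apply a fixed symmetric matrix $Y\approx_\theta A^{-1}$. It has the form $Y=\pi(PA)P$ for a polynomial $\pi$.

**(F4) Chebyshev interpolation [21, Theorems 8.2 and 15.2].** Suppose $F$ is analytic and bounded by $M$ on the disc $|y-\frac32y_0|\le y_0$. Its Chebyshev interpolant of degree $\nu$ on $[y_0,2y_0]$ has error at most $2M3^{-\nu}$. The Lebesgue constant is $O(\log(\nu+2))$.

### Proof of Theorem 3

We use twice the following observation. If $-B\preceq X\preceq B$, then $X=B^{1/2}\Gamma B^{1/2}$ for a symmetric $\Gamma$ with $\|\Gamma\|\le1$.

**Lemma.** *Suppose that $-B_a\preceq X_a\preceq B_a\preceq\lambda I$ for all $a$, and let $\eta>0$. With probability at least $1-qe^{-L}$,*
$$\sum_a\xi_aX_a\preceq\eta\sum_aB_a+\frac{2\lambda L}{\eta}I.$$

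*Proof.* Put $H=\sum_aB_a+(2\lambda L/\eta^2)I$, and let a tilde denote conjugation by $H^{-1/2}$. Then $\sum\widetilde B_a\preceq I$ and $\|\widetilde B_a\|\le\eta^2/(2L)$. By the observation,
$$\widetilde X_a^2=\widetilde B_a^{1/2}\Gamma_a\widetilde B_a\Gamma_a\widetilde B_a^{1/2}\preceq\frac{\eta^2}{2L}\widetilde B_a.$$
So (F1) gives $\sum\xi_a\widetilde X_a\preceq\eta I$ with the stated probability. Conjugate back by $H^{1/2}$. ∎

Fix $D$, $m$ and $L$, and set
$$A_t=(16D)^t,\qquad\lambda_t=(24D^2L/m)^t,\qquad S_t=m^{-t}\sum_{x\in\mathcal M}Q(x),\qquad S_0=0.$$
We prove by induction on $t$ that, for every $D'\le D$ and every admissible $Q$ on $\{0,1\}^{D'}$,
$$\mathbb EQ\preceq A_tS_t+\lambda_tI \tag{5}$$
fails with probability at most $\beta_t$, where $\beta_0=0$ and $\beta_t=D(m\beta_{t-1}+qe^{-L})$. Since $m\ge2$, we have $\beta_t\le(Dm)^tqe^{-L}$, so this proves the theorem.

The case $t=0$ is $\mathbb EQ\preceq I$. Let $t\ge1$, and write $A=A_{t-1}$, $\lambda=\lambda_{t-1}$ and $z_a=z^1_a$.

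**Step 1: reveal the first parents one bit at a time.** For a prefix $u$, let $M(u)$ be the average of $Q$ over the strings that begin with $u$. Define
$$H_j=\frac1m\sum_aM(z_{a,\le j}),\qquad 0\le j\le D'.$$
Then $H_0=\mathbb EQ$ and $H_{D'}=m^{-1}\sum_aQ(z_a)$.

For $1\le j\le D'$, let $Y_{a,j}$ be the statistic $S_{t-1}$ of the function $Q(z_{a,<j},\cdot)$, formed from bits $j,\dots,D'$ of the parents $z^2,\dots,z^t$. Put $Y_j=m^{-1}\sum_aY_{a,j}$. This is the contribution to $S_t$ of the cuts with $c_1=j-1$. The single cut with $c_1=D'$ contributes $H_{D'}$. Hence
$$S_t=H_{D'}+\sum_{j=1}^{D'}Y_j. \tag{6}$$

Fix $j$ and write $M_a=M(z_{a,<j})$. Apply the induction hypothesis conditionally on $z^1$. Except with probability $m\beta_{t-1}$,
$$M_a\preceq G_a:=AY_{a,j}+\lambda I\quad\text{for all }a. \tag{7}$$
Now condition on $z^2,\dots,z^t$ and on all the prefixes $z_{a,<j}$. This determines $M_a$, $Y_{a,j}$ and whether (7) holds. Assume that it does. The bits $z_{a,j}$ are still independent and uniform, so
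$$H_{j-1}-H_j=\frac1m\sum_a\xi_a\Delta_a,\qquad\Delta_a=\tfrac12\big\{M(z_{a,<j}0)-M(z_{a,<j}1)\big\},$$
with independent signs $\xi_a$. Since $M_a\pm\Delta_a\succeq0$, we may write $\Delta_a=M_a^{1/2}\Gamma_aM_a^{1/2}$ with $\|\Gamma_a\|\le1$.

**Step 2: split off the part that the design sees.** Write $M_a^{1/2}=U_a+V_a$, where
$$U_a=M_a^{1/2}G_a^{-1}AY_{a,j},\qquad V_a=\lambda M_a^{1/2}G_a^{-1}.$$
By (7), $G_a^{-1}M_aG_a^{-1}\preceq G_a^{-1}$. Since $G_a$ commutes with $Y_{a,j}$, it follows that
$$U_a^TU_a\preceq AY_{a,j},\qquad B_a:=V_a^TV_a\preceq\lambda I.$$
Also $B_a\preceq2M_a+2AY_{a,j}$, because $V_a=M_a^{1/2}-U_a$.

Put $X_a=V_a^T\Gamma_aV_a$, so that $-B_a\preceq X_a\preceq B_a$. For any vector $w$,
$$w^T(\Delta_a-X_a)w=2(M_a^{1/2}w)^T\Gamma_aU_aw-(U_aw)^T\Gamma_aU_aw.$$
Therefore, for any $\eta>0$,
$$\pm(\Delta_a-X_a)\preceq\eta M_a+(1+\eta^{-1})AY_{a,j}.$$
The matrices $X_a$ and $B_a$ do not depend on the signs, so the lemma applies to $\sum\xi_aX_a$. Except with probability $qe^{-L}$, we obtain
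$$H_{j-1}-H_j\preceq3\eta H_{j-1}+(1+2\eta+\eta^{-1})AY_j+\frac{2\lambda L}{\eta m}I.$$

**Step 3: telescope.** With $\eta=1/(6D)$, this gives
$$\Big(1-\frac1{2D}\Big)H_{j-1}\preceq H_j+8DAY_j+\frac{12D\lambda L}{m}I.$$
These inequalities hold for all $j$ except with probability $\beta_t$. Iterate them, using $(1-\frac1{2D})^{D}\ge\frac12$:
$$H_0\preceq2H_{D'}+16DA\sum_jY_j+\frac{24D^2L}{m}\lambda I.$$
By (6), the right side is at most $A_tS_t+\lambda_tI$. This proves (5). ∎

### Proof of Theorem 2

Since $\mathcal X$ is finite, we can write $f(x)=\phi(x)^Tw$ with $w\sim\mathcal N(0,I_q)$ and $q=2^D$. Under a design $Z$, the posterior covariance of $w$ is
$$\Sigma_Z=\Big(I+\gamma^{-2}\sum_{x\in Z}\phi(x)\phi(x)^T\Big)^{-1}.$$
Let $C$ be the uniform average of $\phi\phi^T$, and put $\Sigma_*=(I+n\gamma^{-2}C)^{-1}$. Matrix inversion is operator convex and $\mathcal D$ is uniform, so
$$\Sigma_*\preceq\mathbb E\,\Sigma_{\mathcal D}. \tag{8}$$
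In particular $\phi(x)^T\Sigma_*\phi(x)\le\rho\gamma^2$. Theorem 3 therefore applies to
$$Q(x)=(\rho\gamma^2)^{-1}\,\Sigma_*^{1/2}\phi(x)\phi(x)^T\Sigma_*^{1/2}.$$
Condition (3) gives $n(16D/m)^t\le1$ and $n\rho(24D^2L/m)^t\le\varepsilon/2$. Multiply (4) by $n\rho$ and conjugate by $\Sigma_*^{-1/2}$ to get
$$n\gamma^{-2}C\preceq\gamma^{-2}\sum_{x\in\mathcal M}\phi(x)\phi(x)^T+\frac\varepsilon2\Sigma_*^{-1}.$$
Adding $I$ gives $(1-\varepsilon/2)\Sigma_*^{-1}\preceq\Sigma_{\mathcal M}^{-1}$. With (8), this yields $\Sigma_{\mathcal M}\preceq(1+\varepsilon)\,\mathbb E\,\Sigma_{\mathcal D}$. Every linear functional of $f$ is a linear functional of $w$, so the variance bound follows.

Finally, (3) holds for some power of two
$$m=O_t\big(D^2\{D+\log(n\rho/(\varepsilon\beta))\}(n\rho/\varepsilon)^{1/t}\big).$$
Substitute this in $N\le(D+1)^{t-1}m^t$. ∎

### Proof of Proposition 1

**(a)** Let $h(l)$ be the number of row bits minus the number of column bits among $s_1,\dots,s_l$. Then $h(0)=h(2p)=0$. Choose $l^*$ to maximize $h$, and rotate the product:
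$$\kappa(x,x')=\mathrm{tr}\big\{A_{l^*+1}(s_{l^*+1})\cdots A_{2p}(s_{2p})\,A_1(s_1)\cdots A_{l^*}(s_{l^*})\big\}.$$
Every initial stretch of the rotated sequence contains at least as many column bits as row bits.

To apply $\kappa$ to $v$, process the factors in the rotated order. Keep a table indexed by the row bits already read and the column bits not yet read. Each entry is the sum, over the column bits already read, of $v(x')$ times the partial product. The initial entries are $v(x')I$.

Reading a row bit doubles the table, and reading a column bit sums its entries in pairs. By the choice of $l^*$, the table never has more than $2^p$ entries. Each of the $2p$ steps thus costs $O(2^pW^3)$. The traces of the final entries form $\kappa v$.

**(b)** Enlarge the state space to $\mathbb R^W\otimes\mathbb R^m\otimes\mathbb R^m$. The two new registers hold the current parent index of the row string and of the column string.

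Go through the factors of $\kappa$ in order. Where segment $s$ of the row string begins, clear the row register and load $a_s$ into it one bit at a time. Do this for empty segments too, and treat the column string in the same way. Each loading step is a 0–1 matrix that depends on one index bit.

An original factor $A_l(\cdot)$ reads a bit that is determined by the register and the parents. It therefore becomes a constant block-diagonal matrix. At the end, sum over both registers. Absorbing the constant factors into their neighbors gives a representation of width $Wm^2$, after $O(D+t\log m)$ matrix products. The two blocks may come from different mosaics with the same $t$ and $m$. ∎

### Proof of Proposition 2

Steps 1 and 2 are standard in tensor approximation, and we include them for completeness.

**Step 1: Gaussians.** Consider $\exp\{-(x-x')^2/h^2\}$ for two $b$-bit scalars. Let $e$ be $\lceil\log_2(1/h)\rceil$ clipped to $[0,b]$, and put $\alpha=2^{-e}/h$. Write
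$$x-x'=2^{-e}(\Delta+\zeta),$$
where $\Delta$ is the difference of the integers formed by the leading $e$ bits and $|\zeta|<1$. The function equals $\exp\{-\alpha^2(\Delta+\zeta)^2\}$.

If $e=0$ then $\Delta=0$, and otherwise $\alpha\ge1/2$. So the function is at most $\eta$ when $|\Delta|>M:=1+2\sqrt{\log(1/\eta)}$, and there we replace it by zero.

If $e=b$ then $\zeta=0$. Otherwise $\alpha\le1$, and the function is bounded by $\exp(4)$ for complex $|\zeta|\le2$. In both cases its Taylor polynomial in $\zeta$ of degree $\nu=O(\log(1/\eta))$ has error at most $\eta$.

Now read the bits of $x$ and $x'$ alternately. Over the leading $e$ bits, store the running difference. Each pair of bits doubles it and adds $-1$, $0$ or $1$. Once its absolute value exceeds $M$ it stays above $M$, so $O(M)$ states suffice. Over the remaining bits, also store the powers $0,\dots,\nu$ of the partial sum of $\zeta$. By the binomial theorem, each bit updates these powers linearly. The width is thus $O(M\nu)$.

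Concatenating over coordinates represents $\exp\{-\sum_i\omega_i(x_i-x_i')^2\}$ with the same width and error at most $(1+\eta)^d-1$.

**Step 2: scale mixtures.** Each correlation has the form $\psi(r)=\int e^{-sr}\pi(ds)$, where $\pi$ is a point mass, an inverse gamma law or a gamma law. In the last two cases, all but $\eta$ of the mass lies in $O(\log(1/\eta))$ dyadic intervals.

On each interval, apply (F4) to $e^{-sr}$ times the density of $\pi$. This function is analytic for $\mathrm{Re}\,s>0$. On the relevant disc it is bounded by $\eta^{-O(1)}$, uniformly in $r\ge0$. Integrating the interpolants gives
$$\sup_{r\ge0}\Big|\psi(r)-\sum_iw_ie^{-s_ir}\Big|\le2\eta,$$
with $O(\log^2(1/\eta))$ explicit terms and $\sum|w_i|\le\eta^{-O(1)}$. Apply Step 1 to each term, with accuracy $\eta^{O(1)}/d$. This handles every stationary kernel $\psi(\sum_i\omega_i(x_i-x_i')^2)$.

**Step 3: varying length-scales.** Consider one expert. Partition $\mathcal X$ into $O(\log2\Lambda)$ bins $\{2^i\le\ell(x)^2<2^{i+1}\}$. The bin indicators can be absorbed into $u_\tau$ and $v_\tau$, so fix a pair of bins $i,i'$. Then
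$$y:=\tfrac12\{\ell(x)^2+\ell(x')^2\}\in[y_0,2y_0],\qquad y_0=\tfrac12(2^i+2^{i'}).$$
Let $r$ be the weighted squared distance between $x$ and $x'$. The expert equals
$$\sigma(x)\sigma(x')\Big(\frac{\ell(x)\ell(x')}{y_0}\Big)^{d/2}F(y),\qquad F(y)=(y_0/y)^{d/2}\,\psi(r/y).$$
The prefactor is a function of $x$ times a function of $x'$, and is at most $2^{d/2}$ in absolute value. On the disc in (F4) we have $\mathrm{Re}(1/y)>0$ and $|y|\ge y_0/2$, so $|F|\le2^{d/2}$.

Hence replacing $F(y)$ by its interpolant $\sum_lL_l(y)F(y_l)$, of degree $\nu=O(d+\log(J/\eta))$, changes the expert by at most $\eta/(2J)$. Each Lagrange polynomial $L_l(y)$ has degree $\nu$ in $\ell(x)^2$, with coefficients that depend only on $x'$. It is therefore a sum of $\nu+1$ products $u(x)v(x')$.

Each $F(y_l)$ is a stationary kernel. Approximate it by Step 2 with error $c\,\eta2^{-d/2}/\{J\log(\nu+2)\}$, for a small constant $c$. Summing over pairs of bins and over experts completes the proof. ∎

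### Proof of Proposition 3

In this proof, $\widetilde O$ hides the polynomial in the statement. Put $n_0=2^p$, $N=gn_0$ and $h=\lceil7/\delta\rceil$, and define
$$\lambda_l=n_0^{-1+l/h}\quad(0\le l\le h),\qquad\theta_0=\lambda_0/4.$$
Write $G$ as the Gram matrix of vectors $\phi_i\in\mathbb R^N$ of norm at most 1. These vectors are used only in the analysis. For a list $Z$ of indices, let $\Phi_Z$ have rows $\phi_i^T/\sqrt{|Z|}$, and put
$$K_Z=\Phi_Z\Phi_Z^T,\qquad C_Z=\Phi_Z^T\Phi_Z.$$
Both matrices have norm at most 1.

**Step 1: the tree of experts.** The root is the full index set. A node $Z$ at level $l<h$ is indexed by $[g_l]\times\{0,1\}^{p_l}$. To form a child, draw a mosaic on $\{0,1\}^{p_l}$ with $h^2$ segments and $m_{l+1}$ parents per segment. Then restrict each of the $g_l$ blocks of $Z$ to this mosaic.

Take $m_{l+1}$ to be the least power of two for which the coefficient of $I$ in (4) is at most $\lambda_{l+1}$, with $q=N$ and failure probability $\beta'$. Let $g'$ be the number of cuts of this mosaic, and put $B=(16p_l)^{h^2}g'$. Give $Z$ a total of $R=\lceil24B\log(N/\beta')\rceil$ independent children.

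Choose $\beta'\le\lambda_0/8$ so that $2\beta'$ times the number of nodes is at most $\beta$. The number of nodes is polynomial in $\log(N/\beta')$, so this is possible with $\log(1/\beta')=O_\delta(\log(2N/\beta))$.

The depth $h$ is constant. Hence $g_l$, $p_l$, $B$ and $R$ are all $\widetilde O(1)$, and
$$2^{p_l}=\widetilde O(1/\lambda_l),\qquad m_l=\widetilde O(n_0^{1/h^2}).$$
By Proposition 1(b), every node has $T$ terms per block and width $\widetilde O(Wn_0^{2/h})$. By Proposition 1, building a node $Z$ at level $l$, or multiplying by $K_Z$, costs
$$\widetilde O\big(TW^3n_0^{6/h}/\lambda_l\big). \tag{9}$$

**Step 2: the experts form a preconditioner.** Condition on a node $Z$ at level $l$. Let $Z_1,\dots,Z_R$ be its children, and put $\lambda=\lambda_{l+1}$. Apply Theorem 3 to
$$Q(i)=g_l^{-1}\sum_{c\in[g_l]}\phi_{(c,i)}\phi_{(c,i)}^T.$$
For each $r$, with probability at least $1-\beta'$, it gives $C_Z\preceq BC_{Z_r}+\lambda I$. Since $B\ge2$, the matrix
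$$\Omega_r=(C_Z+\lambda I)^{1/2}(C_{Z_r}+\lambda I)^{-1}(C_Z+\lambda I)^{1/2}$$
then satisfies $\Omega_r\preceq BI$.

Mosaic points are uniform, so $\mathbb EC_{Z_r}=C_Z$. Operator convexity then gives $\mathbb E\Omega_r\succeq I$. We also always have $\Omega_r\preceq(2/\lambda)I$. Therefore
$$\mathbb E\big[\Omega_r\mathbf 1\{\Omega_r\preceq BI\}\big]\succeq(1-2\beta'/\lambda)I\succeq\tfrac34I.$$
Apply (F2) to these truncated matrices with $u=1/3$. Their average is at least $I/2$, except with probability $Ne^{-R/(24B)}\le\beta'$.

A union bound shows that, with probability at least $1-\beta$, every internal node satisfies
$$\tfrac12(C_Z+\lambda I)^{-1}\preceq\frac1R\sum_r(C_{Z_r}+\lambda I)^{-1}\preceq B\,(C_Z+\lambda I)^{-1}. \tag{10}$$
The rest of the proof is deterministic on this event.

**Step 3: the recursion.** Suppose $\|\Phi\|\le1$ and $\lambda_0\le\lambda\le1$. Then
$$Y\approx_{\theta_0}(\Phi\Phi^T+\lambda I)^{-1}\quad\Longrightarrow\quad\lambda^{-1}(I-\Phi^TY\Phi)\approx_{1/2}(\Phi^T\Phi+\lambda I)^{-1}. \tag{11}$$
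Indeed, by the Woodbury identity the error has norm at most $\theta_0/\lambda\le1/4$, while $(\Phi^T\Phi+\lambda I)^{-1}\succeq I/2$. The same implication holds with $\Phi$ and $\Phi^T$ exchanged.

We construct $Y_Z\approx_{\theta_0}(K_Z+\lambda_lI)^{-1}$ for every node $Z$ at level $l$. At level $h$ we have $\lambda_h=1$, and (F3) with $P=I$ suffices. At level $l<h$, put $\lambda=\lambda_{l+1}$ and proceed as follows.

1. Set $P=R^{-1}\sum_r\lambda^{-1}(I-\Phi_{Z_r}^TY_{Z_r}\Phi_{Z_r})$. By (10) and (11), it lies between $\frac14$ and $2B$ times $(C_Z+\lambda I)^{-1}$.
2. Use (F3) to obtain $U\approx_{\theta_0}(C_Z+\lambda I)^{-1}$, with $\widetilde O(1)$ calls to $P$.
3. Set $P'=\lambda^{-1}(I-\Phi_ZU\Phi_Z^T)$. By (11), it lies between $\frac12n_0^{-1/h}$ and $\frac32$ times $(K_Z+\lambda_lI)^{-1}$.
4. Use (F3) to obtain $Y_Z$, with $\widetilde O(n_0^{1/(2h)})$ calls to $P'$.

The feature vectors are never formed. We have $\Phi_{Z_r}=E_r\Phi_Z$ for a scaled row-selection matrix $E_r$. Every feature-space vector that arises has the form $w=\Phi_Z^Tv$, and we store $v$. The operations needed are
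$$\Phi_Zw=K_Zv,\qquad C_Zw=\Phi_Z^T(K_Zv),\qquad\Phi_{Z_r}^TY_{Z_r}\Phi_{Z_r}w=\Phi_Z^T(E_r^TY_{Z_r}E_rK_Zv).$$

**Step 4: cost.** One application of $Y_Z$ makes $\widetilde O(n_0^{1/(2h)})$ products with $K_Z$ and as many calls to its children. By (9), one application at the root costs
$$\sum_{l=0}^h\widetilde O\big(n_0^{(l+1)/(2h)}\cdot TW^3n_0^{1+(6-l)/h}\big)=\widetilde O\big(TW^3n_0^{1+7/h}\big).$$
At the root, $G+\gamma^2I=N(K_Z+\gamma^2\lambda_0I/g)$. So $Y_Z/N$ preconditions this matrix with condition number $O(g/\gamma^2)$. A last use of (F3) reaches accuracy $\theta$ with $\widetilde O(1/\gamma)$ calls. ∎

### Proof of Theorem 1

Apply Proposition 2 with $\eta=\theta\gamma^2/(10N)$, and let $\widetilde K$ be the resulting matrix on the mosaic. Then $\|\widetilde K-K\|\le N\eta$. The matrix
$$G=\tfrac14(\widetilde K+\widetilde K^T)+\tfrac12N\eta I$$
is PSD and has diagonal entries at most 1. It also satisfies
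$$2G+\gamma^2I\approx_{\theta/5}K+\gamma^2I.$$

Transposition preserves width, and the identity has width 2. By Proposition 1(b), $G$ is therefore a $(g,p,T,W)$-system with
$$g\le(D+1)^{t-1},\qquad2^p=m^t,\qquad T=\widetilde O(1),\qquad W=\widetilde O(m^2).$$
Apply Proposition 3 with $\delta=1/t$, noise variance $\gamma^2/2$ and accuracy $\theta/5$, and halve the resulting operator. This gives $Y\approx_\theta(K+\gamma^2I)^{-1}$ at cost
$$\widetilde O(\gamma^{-1}m^{6}m^{t+1})=\widetilde O(\gamma^{-1}N^{1+7/t}).\qquad∎$$

**The log-determinant.** Put $F=\log(I+K/\gamma^2)$, so that $\log\det(K+\gamma^2I)=N\log\gamma^2+\mathrm{tr}\,F$. For a vector $\xi$ of random signs, Hutchinson's estimator $\xi^TF\xi$ has mean $\mathrm{tr}\,F$. Since $\log(1+u)\le\sqrt u$, its variance is at most $2\|F\|_{\rm F}^2\le2N/\gamma^2$. Moreover,
$$\xi^TF\xi=\int_0^1\xi^TK(\gamma^2I+sK)^{-1}\xi\,ds.$$
The integrand is analytic and bounded by $N^2/\gamma^2$ for $\mathrm{Re}\,s>0$. Discard the range $s<\gamma^2/N^2$ and apply (F4) on dyadic intervals. This evaluates the integral to within $O(1)$ using $O(\log^2(N/\gamma))$ nodes. Each node needs one solve with noise variance $\gamma^2/s\ge\gamma^2$, after rescaling the system if this variance exceeds 1.
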